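\documentclass[11pt]{article}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\El}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\sU}{\mathscr U}
\newcommand{\sN}{\mathscr N}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\bten}{\mathbin{\bar\otimes}}
\newcommand{\Rip}{\mathcal Rip_T}

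\title{A Short Proof of Semidirect Product Rigidity\\ for Fiber Products of Rips Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chifan, Das and Khan \cite{CDK19} proved that, for certain property (T) groups
$\G=(N_1\times N_2)\rtimes Q$ obtained from the Belegradek--Osin Rips construction, the
II$_1$ factor $\El(\G)$ remembers the semidirect product decomposition and the acting group.
We give a short proof of this theorem, which also dispenses with its biexactness and weak
amenability assumptions.

The main new ingredient is an elementary proof, by concentration-compactness, of a height
criterion for conjugating a group of unitaries of $\El(\La)$ into $\mathbb T\La$. Our criterion
needs no information about centralizers in $\La$, so it can be applied before anything is known
about the subgroups of $\La$.
\end{abstract}

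\section{Introduction}

The left regular representation of a countable group $G$ generates the \emph{group von Neumann
algebra} $\El(G)$, which is a II$_1$ factor exactly when $G$ is icc. How much of $G$ can be read
off from this factor depends heavily on the group. By Connes' theorem \cite{Co76} the amenable icc
groups cannot be told apart. At the other extreme, Popa's deformation/rigidity theory has produced
groups that are determined by their factors \cite{IPV13}, including some with property (T)
\cite{CIOS23}. Property (T) alone is now known to be insufficient for this; see for instance
\cite{Zh26}. Between the two extremes lie the results which recover one algebraic feature of $G$,
such as a direct product \cite{CdSS16} or an amalgamated free product decomposition \cite{CI18}.

This paper is about a result of the latter kind, due to Chifan, Das and Khan \cite{CDK19}. Given a
torsion free property (T) group $Q$, the Rips construction of Belegradek and Osin \cite{BO08}
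provides an icc property (T) group $N$ and an action of $Q$ on $N$ such that $N\rtimes Q$ is
hyperbolic relative to $\{Q\}$. As in \cite{CDK19}, the class of these semidirect products is
denoted by $\Rip(Q)$; see Subsection \ref{sec:rips}. We prove the following.

\begin{thma}
Let $Q=Q_1\times Q_2$, where $Q_1,Q_2$ are icc, torsion free, residually finite groups with
property (T). Let $N_1\rtimes Q,\ N_2\rtimes Q\in\Rip(Q)$, and form $\G=(N_1\times N_2)\rtimes Q$
using the diagonal action. Let $\La$ be any group and let $\Theta:\El(\G)\to\El(\La)$ be a
$*$-isomorphism.

Then $\La=(K_1\times K_2)\rtimes H$ for the diagonal action associated with two actions by
automorphisms $H\curvearrowright K_1$ and $H\curvearrowright K_2$. Moreover, there are a character
$\eta:Q\to\mathbb T$, an isomorphism $\delta:Q\to H$, a unitary $w\in\El(\La)$ and
$*$-isomorphisms $\Theta_i:\El(N_i)\to\El(K_i)$ such that
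\[
\Theta\big((x_1\otimes x_2)u_g\big)=\eta(g)\,w\,\big(\Theta_1(x_1)\otimes\Theta_2(x_2)\big)\,v_{\delta(g)}\,w^*
\quad\text{for all }x_i\in\El(N_i),\ g\in Q,
\]
where $(u_\gamma)_{\gamma\in\G}$ and $(v_\lambda)_{\lambda\in\La}$ are the canonical unitaries.
\end{thma}

This is \cite[Theorem A]{CDK19}, except that there $Q_1$ and $Q_2$ are also assumed to be biexact
and weakly amenable. For related later work see \cite{CDHK20,DK22}.

The longest part of the proof in \cite{CDK19} constructs a subgroup of $\La$ whose algebra is
unitarily conjugate to $\El(Q)$. It produces commuting subgroups by the ultrapower technique of
\cite{Io12,DHI19}, adapts the product rigidity methods of \cite{CdSS16,CI18,CU20}, and then removes
finite index and finite radical ambiguities. Only afterwards is the height theorem of Ioana, Popa
and Vaes \cite[Theorem 3.1]{IPV13} applied. Further arguments recover the core and split it as a
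product.

We skip the construction of that subgroup altogether. Recall that the \emph{height} $h_\La(x)$ of
$x\in\El(\La)$ is the largest modulus of its Fourier coefficients \cite{Io11,IPV13}. We bound the
heights of the unitaries $\Theta(u_g)$, $g\in Q$, from below in $\El(\La)$ itself, and then apply
the next result.

\begin{thmb}
Let $\La$ be a countably infinite group and let $\cG\leqslant\sU(\El(\La))$ be a subgroup such that
\begin{enumerate}
\item[(i)] $\inf_{u\in\cG}h_\La(u)>0$;
\item[(ii)] the only $x\in\El(\La)$ for which $\{uxu^*\mid u\in\cG\}$ is
$\|\cdot\|_2$-precompact are the scalars.
\end{enumerate}
Then $w^*\cG w\subseteq\mathbb T\La$ for some unitary $w\in\El(\La)$.
\end{thmb}

Condition (ii) holds whenever $\operatorname{Ad}\cG$ is weakly mixing on
$\ell^2\La\ominus\mathbb C$, so Theorem B contains \cite[Theorem 3.1]{IPV13}. The closest earlier
statement is a theorem of Krogager and Vaes \cite[Theorem 4.1]{KV17} (see also
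\cite[Theorem 4.1]{DV24}). It allows $\cG$ to lie in a corner, but it requires in addition that
$\cG''\nprec\El(C_\La(\lambda))$ for all $\lambda\neq1$. That hypothesis is hard to check when $\La$
is unknown, and its absence is what makes our shortcut possible. The proof of Theorem B is also
different from those in \cite{IPV13,KV17}, as it involves neither intertwining nor dual
$2$-cocycles. It is a concentration-compactness argument in the spirit of Lions \cite{Li84}, and
Lemma \ref{profiles} is a discrete relative of the compactification of Mukherjee and Varadhan
\cite{MV16}.

Several ingredients of the proof of Theorem A are borrowed. The use of the comultiplication comes
from \cite{Io11,IPV13}. Proposition \ref{location}, on commuting property (T) subfactors, and its
application in Theorem \ref{core} follow \cite[Theorems 5.2, 5.3 and 5.5]{CDK19}, which build on
\cite{CIK15}. The idea of bounding heights by means of trivial stabilizers appears in
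\cite{CDK19,CDHK20}, and the invariance argument in the last step is of the kind used in
\cite{KV17,CU20}. We prove all these steps here. The results used without proof are standard facts
on property (T) and relative hyperbolicity, together with Theorems \ref{popa}, \ref{tools} and
\ref{filling}, on which \cite{CDK19} relies as well.

\section{Preliminaries}

\subsection{Notation and Conventions}

Groups are countable and icc groups are infinite. Von Neumann algebras carry a faithful normal
trace $\tau$. We write $\sU(\M)$ for the unitary group of $\M$, $(\M)_1$ for its unit ball, $E_\B$
for the trace preserving conditional expectation onto $\B\subseteq\M$, and $\sN_{p\M p}(\D)$ for the
group of unitaries of $p\M p$ that normalize a subalgebra $\D\subseteq p\M p$. Such a subalgebra is
understood to have unit $p$.

We view $\El(G)$ inside $\ell^2G$. Thus $x\in\El(G)$ has Fourier coefficients $x(g)=\tau(xu_g^*)$
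and height $h_G(x)=\max_g|x(g)|$. For $E\subseteq G$, the orthogonal projection of $\ell^2G$ onto
$\ell^2E$ is denoted by $P_E$.

\subsection{Intertwining and Fourier Supports}

Let $\D\subseteq p\M p$ and $\B\subseteq\M$. Following Popa \cite{Po06b}, we write $\D\prec\B$ if
there are projections $q\in\D$ and $r\in\B$, a unital normal $*$-homomorphism
$\theta:q\D q\to r\B r$ and a nonzero partial isometry $v\in r\M q$ such that $\theta(x)v=vx$ for
all $x\in q\D q$. For subgroup algebras this relation can be expressed through Fourier supports, as
in \cite[Section 2]{Va13}.

\begin{definition}
Let $S\leqslant G$. A subset of $G$ is \emph{$S$-small} if it is covered by finitely many sets
$aSb$ with $a,b\in G$. A norm bounded set or sequence $X$ in $\El(G)$ is \emph{$S$-tight} if for
every $\varepsilon>0$ there is an $S$-small set $E$ with $\|x-P_Ex\|_2\leq\varepsilon$ for all
$x\in X$. A norm bounded sequence $(x_n)$ \emph{escapes} $S$ if $\|P_Ex_n\|_2\to0$ for every
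$S$-small set $E$.
\end{definition}

It is immediate that
\begin{equation}\label{orth}
\langle x_n,y_n\rangle\to0\quad\text{whenever $(x_n)$ escapes $S$ and $(y_n)$ is $S$-tight.}
\end{equation}

\begin{theorem}[{\cite[Theorem 2.1, Corollary 2.3]{Po06b}, \cite[Lemma 2.4, Proposition 2.6]{Va13}}]\label{popa}
Let $S\leqslant G$ and let $\D\subseteq p\El(G)p$ be a von Neumann subalgebra.
\begin{enumerate}
\item If a group $\cG\subseteq\sU(\D)$ generates $\D$, then $\D\nprec\El(S)$ if and only if some
sequence in $\cG$ escapes $S$.
\item There is a central projection $z$ of $\sN_{p\El(G)p}(\D)''$ such that $(\D)_1z$ is $S$-tight
and $\D(p-z)\nprec\El(S)$. In particular, $z\neq0$ if $\D\prec\El(S)$.
\end{enumerate}
\end{theorem}

The next two lemmas are routine. Parts 1 and 2 of the first are variants of
\cite[Lemmas 2.3 and 2.7]{Va13}, and the second goes back to \cite[Remark 3.8]{Va08}.

\begin{lemma}\label{calculus}
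Let $S,T\leqslant G$ and let $(x_n)$ be a sequence in $(\El(G))_1$.
\begin{enumerate}
\item If $(x_n)$ escapes $S$, then so does $(yx_ny')$ for all $y,y'\in\El(G)$.
\item Assume that $S$ is normal or that $G=ST$. Then a set which is both $S$-tight and $T$-tight is
$(S\cap T)$-tight, and an $S$-tight sequence which escapes $S\cap T$ escapes $T$.
\item Assume that $(x_n)$ is $S$-tight and let $y\in\El(G)$. Then $(x_nyx_n^*)$ can be
approximated in $\|\cdot\|_2$, uniformly in $n$, by finite sums of sequences of the form
\begin{equation}\label{terms}
u_a\,b_n\,u_c\,b_n'\,u_d,
\end{equation}
where $a,c,d\in G$ are fixed, $(b_n)$ and $(b_n')$ are norm bounded in $\El(S)$, and
$h_G(b_n)\leq h_G(x_n)$. In particular, if $S$ is normal then $(x_nyx_n^*)$ is $S$-tight.
\end{enumerate}
\end{lemma}

\begin{proof}
1. This is clear for finitely supported $y,y'$. In general, approximate first $y$ and then $y'$ in
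$\|\cdot\|_2$.

2. A nonempty intersection $aSb\cap cTd$ is a left coset of $b^{-1}Sb\cap d^{-1}Td$, and under
either assumption this group is conjugate to $S\cap T$. So if $E$ is $S$-small and $E'$ is
$T$-small, then $E\cap E'$ is $(S\cap T)$-small. Both claims now follow from
$P_EP_{E'}=P_{E\cap E'}$.

3. The map $P_{aSb}(x)=u_aE_{\El(S)}(u_a^*xu_b^*)u_b$ is contractive for the operator norm. Let
$E=\bigcup_{l=1}^ra_lSb_l$, and let $E_l$ be the part of $a_lSb_l$ not covered by the earlier sets.
Then $P_{E_l}=P_{a_lSb_l}\prod_{k<l}(1-P_{a_kSb_k})$ has norm at most $2^r$ on $\El(G)$. Hence
$P_Ex_n=\sum_lu_{a_l}x_{n,l}u_{b_l}$ with $x_{n,l}\in\El(S)$, $\|x_{n,l}\|\leq2^r$ and
$h_G(x_{n,l})\leq h_G(x_n)$. Now choose such a set $E$, then a finitely supported $y'$, and then a
second such set $E'$, so that the three terms on the right of
\[
x_nyx_n^*-(P_Ex_n)y'(P_{E'}x_n)^*=(x_n-P_Ex_n)yx_n^*+(P_Ex_n)(y-y')x_n^*+(P_Ex_n)y'(x_n-P_{E'}x_n)^*
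\]
are uniformly small in $\|\cdot\|_2$. Expanding $(P_Ex_n)y'(P_{E'}x_n)^*$, and absorbing scalars
into $b_n'$, gives terms of the form \eqref{terms}. If $S$ is normal, each of them is supported on
a single coset of $S$.
\end{proof}

\begin{lemma}\label{choice}
Let $S\leqslant G$ and $\D\subseteq p\El(G)p$ satisfy $\D\prec\El(S)$. Then $q,r,\theta,v$ can be
chosen with the following property. For every $T\leqslant G$ with $\D\nprec\El(T)$ there are
$d_n\in\sU(q\D q)$ such that $(\theta(d_n))$ escapes $T$; in particular
$\theta(q\D q)\nprec\El(T)$.
\end{lemma}

\begin{proof}
The element $e=E_{\El(S)}(vv^*)$ commutes with $\theta(q\D q)$, so after cutting down $\theta$ we
may assume that its support is $r$. If $\D\nprec\El(T)$ then $q\D q\nprec\El(T)$, so some sequence
$d_n\in\sU(q\D q)$ escapes $T$. By Lemma \ref{calculus}(1), so does
$\theta(d_n)ey=P_S(vd_nv^*)y$ for every $y\in\El(G)$. As $r$ is a $\|\cdot\|_2$-limit of elements
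$ey$, the sequence $\theta(d_n)=\theta(d_n)r$ escapes $T$.
\end{proof}

The factor of an icc property (T) group has property (T) \cite{CJ85}, and so do its corners
\cite[Proposition 4.7]{Po06a}. We need three known facts about such factors.

\begin{theorem}\label{tools}
Let $\D\subseteq p\M p$ be a II$_1$ factor with property (T).
\begin{enumerate}
\item If $\M$ is generated by an increasing sequence of subalgebras $\M_n$, then $\D\prec\M_n$ for
some $n$.
\item If $\M=\cP\bten\El(\bar G)$ with $\bar G$ hyperbolic, and $\D_0\subseteq p\M p$ is a
subalgebra commuting with $\D$, then $\D_0\prec\cP\otimes1$ or $\D\prec\cP\otimes1$.
\item If $\M=\M_1*_{\cP}\M_2$, then $\D\prec\M_1$ or $\D\prec\M_2$.
\end{enumerate}
\end{theorem}

By \cite[Theorem 2.1]{Po06b}, $\D\prec\B$ holds as soon as $pL^2\langle\M,e_\B\rangle p$ contains a
nonzero $\D$-central vector. Part 1 follows by applying property (T) to the almost central vectors
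$pe_{\M_n}p$. For part 2, the dichotomy of Popa and Vaes \cite[Theorem 1.4]{PV14}, in the form
\cite[Lemma 5.2]{KV17}, says that $\D_0\prec\cP\otimes1$ or $\D$ is amenable relative to
$\cP\otimes1$ (the latter is automatic if $\bar G$ is elementary). Relative amenability provides
almost central vectors \cite[Theorem 2.1]{OP10}, and property (T) provides a central one. Part 3 is
due to Ioana, Peterson and Popa \cite[Theorems 4.3 and 5.1]{IPP08}; see also
\cite[Theorem 5.4]{PV10}.

\subsection{The Rips Construction and Dehn Filling}\label{sec:rips}

Let $Q$ be an infinite, torsion free group with property (T). The class $\Rip(Q)$ consists of the
groups $N\rtimes Q$ that the construction of \cite{BO08} yields when $N$ is taken to be a quotient
of a torsion free, non-elementary hyperbolic group with property (T); see
\cite[Section 3.3]{CDK19}. We use only the following features of these groups:
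\begin{center}
(R)\qquad $N$ is icc and has property (T), and $N\rtimes Q$ is hyperbolic relative to $\{Q\}$.
\end{center}
Peripheral subgroups are almost malnormal \cite[Propositions 4.28 and 4.33]{DGO17} and $Q$ is
torsion free, so $Q$ is malnormal in $N\rtimes Q$. Since $Q\cap nQn^{-1}$ is the stabilizer of
$n\in N$, this says that $Q$ acts freely on $N\setminus\{1\}$.

\begin{theorem}[{\cite{Os07,DGO17}; see \cite[Corollary 5.1]{CIK15}}]\label{filling}
Let $G$ be hyperbolic relative to an infinite, finitely generated, residually finite subgroup $Q$.
Then there is a normal subgroup $R\lhd G$ such that $G/R$ is hyperbolic and $R$ is a free product
of conjugates of a finite index subgroup of $Q$.
\end{theorem}

\section{Groups of Unitaries with Positive Height}

In this section we prove Theorem B, using nothing from the previous section except notation. Fix a
countably infinite group $\La$ with canonical unitaries $v_\lambda$, and write $h=h_\La$. To
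$x\in\El(\La)$ we attach the measure $\mu_x$ on $\La$ given by
\[
\mu_x(t)=\sum_{s\in\La}|x(ts)|^2\,|x(s)|^2 .
\]
It satisfies
\begin{equation}\label{mu}
\mu_x(\La)=\|x\|_2^4,\qquad \mu_x(1)\geq h(x)^4,\qquad \mu_x(t)\leq h(x)^2\|x\|_2^2 .
\end{equation}
Along a sequence, an element may break up into pieces that drift away from each other. The next
lemma says that in the limit these measures add up over the pieces.

\begin{lemma}\label{profiles}
Let $(x_n)$ be a sequence in $(\El(\La))_1$ and let $\omega$ be a free ultrafilter on $\mathbb N$.
There is a family $(\xi_j)_{j\in J}$ in $(\El(\La))_1$ such that
\[
\lim_{n\to\omega}\mu_{ux_n}(t)=\sum_{j\in J}\mu_{u\xi_j}(t)
\quad\text{for all }u\in\sU(\El(\La)),\ t\in\La .
\]
\end{lemma}

\begin{proof}
Let $\La^\omega$ be the set of sequences in $\La$, where two sequences are identified if they agree
on a set in $\omega$. The group $\La$ acts freely on $\La^\omega$ by left multiplication. Choose
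representatives $s^j=(s^j_n)$, $j\in J$, for the orbits, and let $\xi_j$ be the weak limit of
$x_nv_{s^j_n}^*$ along $\omega$.

Fix $u$ and $t$. Put $y_n=ux_n$, and $y(s)=\lim_{n\to\omega}y_n(s_n)$ for $s=(s_n)\in\La^\omega$.
Then $y(\lambda s^j)=(u\xi_j)(\lambda)$ for all $\lambda\in\La$. So we have to show that
\[
\lim_{n\to\omega}\mu_{y_n}(t)=\sum_{s\in\La^\omega}|y(ts)|^2\,|y(s)|^2 .
\]
The inequality $\geq$ holds because finitely many distinct points of $\La^\omega$ have distinct
$n$-th coordinates for $\omega$-almost every $n$. For the converse, fix $k$ and let
$r^1_n,\dots,r^k_n$ be the positions of the $k$ largest coefficients of $y_n$. At every other
position $|y_n(s)|^2\leq1/k$, hence
\[
\mu_{y_n}(t)\leq\sum_{l=1}^k|y_n(tr^l_n)|^2\,|y_n(r^l_n)|^2+\frac1k .
\]
The points $r^1,\dots,r^k\in\La^\omega$ are distinct, so it remains to let $n\to\omega$ and then
$k\to\infty$.
\end{proof}

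\begin{proof}[Proof of Theorem B]
We look for a nonzero $\xi$ that never breaks up under left multiplication by $\cG$. We find it
among the pieces of a sequence in $\cG$ that breaks up as much as possible.

\medskip
\noindent\textbf{Claim.} \emph{There are $0\neq\xi\in(\El(\La))_1$ and elements $s_u\in\La$ such
that the set $C$ of all $k_u:=u\xi v_{s_u}^*$, $u\in\cG$, is $\|\cdot\|_2$-precompact.}
\medskip

For finite $F\subset\La$ put $\alpha_F=\inf_{u\in\cG}\mu_u(F)$, and let $\alpha=\sup_F\alpha_F$. By
(i) and \eqref{mu} we have $0<\alpha\leq1$. Take finite sets $F_n\nearrow\La$ and $x_n\in\cG$ with
$\mu_{x_n}(F_n)\leq\alpha+1/n$, and let $(\xi_j)$ be given by Lemma \ref{profiles}. Then
$\sum_j\mu_{\xi_j}(F)\leq\alpha$ for all finite $F$, so $\sum_j\|\xi_j\|_2^4\leq\alpha$. For
$u\in\cG$ we have $ux_n\in\cG$, and therefore
\[
\sum_j\mu_{u\xi_j}(F)\geq\alpha_F,\qquad\text{while}\qquad
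\sum_j\mu_{u\xi_j}(\La)=\sum_j\|\xi_j\|_2^4\leq\alpha .
\]
The first inequality shows that some $\xi=\xi_j$ is nonzero. Subtracting it from the second gives
\begin{equation}\label{tail}
\mu_{u\xi}(\La\setminus F)\leq\alpha-\alpha_F\quad\text{for all }u\in\cG\text{ and all finite }F\subset\La .
\end{equation}
Pick $F$ with $\alpha-\alpha_F\leq\|\xi\|_2^4/2$. Then
$\|\xi\|_2^4/2\leq\mu_{u\xi}(F)\leq|F|\,h(u\xi)^2\|\xi\|_2^2$, so there is $\beta>0$ with
$h(u\xi)\geq\beta$ for all $u\in\cG$. Choose $s_u$ with $|(u\xi)(s_u)|\geq\beta$. Since
$k_u(t)=(u\xi)(ts_u)$, we get $\beta^2|k_u(t)|^2\leq\mu_{u\xi}(t)$ for all $t$. By \eqref{tail} the
$k_u$ have uniformly small tails in $\ell^2\La$, which proves the claim.

\medskip
Now let $g\in\cG$ and $\lambda\in\La$, and put $x=g\xi v_\lambda^*\xi^*$. We show that
\begin{equation}\label{scalar}
\tau(x)\neq0\ \Longrightarrow\ x\in\mathbb C1 .
\end{equation}
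For $u\in\cG$ we have $uxu^*=k_{ug}v_{r_u}k_u^*$, where $r_u=s_{ug}\lambda^{-1}s_u^{-1}$. Hence
$\tau(x)$ is the Fourier coefficient of $k_u^*k_{ug}$ at $r_u^{-1}$. Multiplication is
$\|\cdot\|_2$-continuous on the unit ball, so $C^*C$ is precompact and its elements have uniformly
small tails. If $\tau(x)\neq0$, it follows that $r_u$ takes only finitely many values. Then
$\{uxu^*\mid u\in\cG\}$ lies in finitely many precompact sets $Cv_rC^*$, and (ii) gives
\eqref{scalar}.

Taking $g=1$ and $\lambda=1$ in \eqref{scalar} shows that $\xi\xi^*$ is a scalar, so
$w=\xi/\|\xi\|_2$ is unitary. Given $g\in\cG$, choose $\lambda$ such that
$(w^*gw)(\lambda)=\tau(gwv_\lambda^*w^*)$ is nonzero. By \eqref{scalar} the unitary
$gwv_\lambda^*w^*$ is a scalar, that is, $w^*gw\in\mathbb Tv_\lambda$.
\end{proof}

\section{Rigidity for Fiber Products of Rips Constructions}

We first locate commuting property (T) subfactors, then apply this to the comultiplication to
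verify condition (i) of Theorem B. The proof of Theorem A closes the section.

The following proposition is essentially \cite[Theorems 5.2 and 5.3]{CDK19}. The second half of its
proof is Popa's mixing argument \cite[Theorem 3.1]{Po06b}.

\begin{proposition}\label{location}
Let $G$ be hyperbolic relative to an infinite, finitely generated, residually finite, malnormal
subgroup $Q$. Let $\pi:\Sigma\to G$ be an epimorphism, and let $\D_1,\D_2\subseteq p\El(\Sigma)p$
be commuting II$_1$ factors with property (T). Then for some $k\in\{1,2\}$ we have
\[
\D_k\prec\El(\ker\pi)\qquad\text{or}\qquad\sN_{p\El(\Sigma)p}(\D_k)''\prec\El(\pi^{-1}(Q)).
\]
\end{proposition}

\begin{proof}
Put $S=\pi^{-1}(Q)$. We first show that $\D_k\prec\El(S)$ for some $k$. Let $R$ be as in Theorem
\ref{filling} and let $\varphi:\Sigma\to G/R$ be the quotient map. The embedding
$\Pi:\El(\Sigma)\to\El(\Sigma)\bten\El(G/R)$, $\Pi(u_g)=u_g\otimes u_{\varphi(g)}$, sends sequences
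that escape $\ker\varphi=\pi^{-1}(R)$ to sequences that escape $\Sigma\times1$. By Theorem
\ref{tools}(2), some $\Pi(\D_k)\prec\El(\Sigma)\otimes1$. So $\D:=\D_k$ satisfies
$\D\prec\El(\pi^{-1}(R))$.

Write $R$ as a free product of groups $R_t$, each contained in a conjugate of $Q$. For a set $I$ of
indices put $\M_I=\El(\pi^{-1}(*_{t\in I}R_t))$, so that
$\M_{I\sqcup I'}=\M_I*_{\El(\ker\pi)}\M_{I'}$. Choose $I$ of least cardinality with $\D\prec\M_I$.
Lemma \ref{choice} gives a property (T) factor $\theta(q\D q)$ in a corner of $\M_I$ such that
$\theta(q\D q)\nprec\M_{I'}$ whenever $|I'|<|I|$. By Theorem \ref{tools}(1) the set $I$ is finite,
and by Theorem \ref{tools}(3) it has at most one element. Thus $\D\prec\El(S)$.

Assume now that $\D\nprec\El(\ker\pi)$. Apply Lemma \ref{choice} to $\D\prec\El(S)$ to get new
$q,r,\theta,v$, and unitaries $d_n\in q\D q$ such that $b_n=\theta(d_n)$ escapes $\ker\pi$. If
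$g,g'\notin S$, then by malnormality $\{s\in S\mid gsg'\in S\}$ lies in one coset of $\ker\pi$, so
$\|E_{\El(S)}(u_gb_nu_{g'})\|_2\to0$. By approximation,
\begin{equation}\label{mixing}
\|E_{\El(S)}(yb_ny^*)\|_2\to0\quad\text{for all }y\in\El(\Sigma)\text{ with }E_{\El(S)}(y)=0 .
\end{equation}
Let $u\in\sN_{q\El(\Sigma)q}(q\D q)$ and put $y=vuv^*-E_{\El(S)}(vuv^*)\in r\El(\Sigma)r$. Then
$yb_n=\theta(ud_nu^*)y$, so the norms in \eqref{mixing} all equal $\|E_{\El(S)}(yy^*)\|_2$. Hence
$y=0$, that is, $vuv^*\in\El(S)$.

Finally, let $\cR=\sN_{p\El(\Sigma)p}(\D)''$. Since $\D$ is a factor, every unitary normalizing $\D$
is the product of a unitary of $\D$ and a normalizing unitary that commutes with $q$. So $q\cR q$
lies in the weakly closed span of $\sN_{q\El(\Sigma)q}(q\D q)$, and we get
$v\cR v^*\subseteq\El(S)$. As $v^*v\in q(\D'\cap p\El(\Sigma)p)\subseteq\cR$, this shows that
$\cR\prec\El(S)$.
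\end{proof}

\begin{notation}\label{setting}
Let $\G=(N_1\times N_2)\rtimes Q$ be as in Theorem A. For $i\in\{1,2\}$ put $i'=3-i$ and
$\A_i=\El(N_i)$. Note that $\G/N_i\cong N_{i'}\rtimes Q$. Since $Q$ is icc and acts freely on
$(N_1\times N_2)\setminus\{1\}$, the subgroup $Q$ is malnormal in $\G$, and
\begin{equation}\label{icc}
\text{every nontrivial element of $\G$, or of $\G/N_i$, has infinitely many $Q$-conjugates.}
\end{equation}
So $\M=\El(\G)$ is a II$_1$ factor. Suppose that also $\M=\El(\La)$; then $\La$ is countable and
icc. Let $\De:\M\to\M\bten\M=\El(\G\times\G)$ be the comultiplication
$\De(v_\lambda)=v_\lambda\otimes v_\lambda$. Tightness, escape and the projections $P_E$ always
refer to $\G$ or $\G\times\G$, never to $\La$. We will apply Proposition \ref{location} to the maps
\[
\pi_i:\G\times\G\to\G/N_i,\qquad\pi_i(\gamma_1,\gamma_2)=\gamma_2N_i,
\]
for which $\ker\pi_i=\G\times N_i$ and $\pi_i^{-1}(Q)=\G\times N_iQ$.
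\end{notation}

The image of $\De$ is fixed pointwise by the flip, and $\De(\M)'\cap\M\bten\M=\mathbb C1$ because
$\La$ is icc. For $x\in\M$ and $E\subseteq\G$ we have
\begin{equation}\label{leg}
\|P_{\G\times E}\De(x)\|_2^2=\sum_{\lambda\in\La}|\tau(xv_\lambda^*)|^2\,\|P_Ev_\lambda\|_2^2 .
\end{equation}
Moreover, the coefficient of $\De(x)$ at $(\gamma_1,\gamma_2)$ is
$\sum_\lambda\tau(xv_\lambda^*)\tau(v_\lambda u_{\gamma_1}^*)\tau(v_\lambda u_{\gamma_2}^*)$, so the
Cauchy--Schwarz inequality gives
\begin{equation}\label{heights}
h_{\G\times\G}(\De(x))\leq h_\La(x).
\end{equation}

\begin{theorem}\label{core}
For each $i\in\{1,2\}$ there is $j=j(i)\in\{1,2\}$ such that
\begin{enumerate}
\item $\De((\A_j)_1)$ is $(N_i\times N_i)$-tight;
\item if $m_n\in N_j$ are distinct, then $(\De(u_{m_n}))$ escapes $\G\times N_{i'}Q$ and
$N_{i'}Q\times\G$.
\end{enumerate}
\end{theorem}

\begin{proof}
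1. Since $N_{i'}\cap N_iQ=1$, Lemma \ref{calculus}(2) shows that any sequence of distinct elements
of $N_{i'}$ escapes $N_iQ$. So $\M\nprec\El(N_iQ)$, and by Theorem \ref{popa}(1) some sequence
$(v_{\lambda_n})$ escapes $N_iQ$. Then $(v_{\lambda_n}\otimes v_{\lambda_n})$ escapes
$\G\times N_iQ$. The normalizers of $\De(\A_1)$ and $\De(\A_2)$ generate algebras that contain
$\De(\M)$, so this rules out the second alternative in Proposition \ref{location}. Thus
$\De(\A_j)\prec\El(\G\times N_i)$ for some $j$.

The nonzero projection given by Theorem \ref{popa}(2) commutes with $\De(\M)$, hence equals $1$. So
$\De((\A_j)_1)$ is $(\G\times N_i)$-tight. By the flip it is also $(N_i\times\G)$-tight, and Lemma
\ref{calculus}(2) applies.

2. For finite $E\subset\G$ we have $\sum_\lambda\|P_Ev_\lambda\|_2^2=|E|$. As $u_{m_n}\to0$ weakly,
\eqref{leg} and dominated convergence show that $(\De(u_{m_n}))$ escapes $\G\times1$. This sequence
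is $(\G\times N_i)$-tight and $N_i\cap N_{i'}Q=1$, so it escapes $\G\times N_{i'}Q$ by Lemma
\ref{calculus}(2). The other assertion follows by the flip.
\end{proof}

\begin{theorem}\label{acting}
The set $\De((\El(Q))_1)$ is $(Q\times Q)$-tight.
\end{theorem}

\begin{proof}
Fix $i$. We first show that
\begin{equation}\label{notcore}
\De(\El(Q_k))\nprec\El(\G\times N_i)\quad\text{for }k=1,2 .
\end{equation}
Otherwise there is a nonzero projection $z$ commuting with $\De(\El(Q_k))$ such that
$\De((\El(Q_k))_1)z$ is $(\G\times N_i)$-tight. Let $j=j(i')$, take $1\neq m\in N_j$ and distinct
$g_n\in Q_k$, and put
\[
x_n=\De(u_{g_n})z,\qquad y_n=\De(u_{g_nmg_n^{-1}}).
\]
The elements $g_nmg_n^{-1}\in N_j$ are distinct, so $(y_n)$ escapes $\G\times N_i$ by Theorem
\ref{core}(2). On the other hand, $zy_nz=x_n\De(u_m)x_n^*$ is $(\G\times N_i)$-tight by Lemma
\ref{calculus}(3). By \eqref{orth},
\[
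\|z\De(u_m)z\|_2^2=\|zy_nz\|_2^2=\langle y_n,zy_nz\rangle\to0 .
\]
So $z\De(u_m)z=0$ for all $1\neq m\in N_j$. Then the infinitely many projections
$\De(u_m)z\De(u_m)^*$, $m\in N_j$, are pairwise orthogonal and have the same nonzero trace. This is
impossible, and \eqref{notcore} follows.

Next let $z$ be given by Theorem \ref{popa}(2) for $\De(\El(Q))$ and the subgroup $\G\times N_iQ$.
Suppose that $p=1-z\neq0$, and apply Proposition \ref{location} to $\D_k=\De(\El(Q_k))p$. The first
alternative is excluded by \eqref{notcore}. The second gives
$\De(\El(Q))p\prec\El(\G\times N_iQ)$, because $Q_k$ is normal in $Q$, and this contradicts the
choice of $z$. Hence $\De((\El(Q))_1)$ is $(\G\times N_iQ)$-tight for $i=1,2$.

Since $(N_1Q)(N_2Q)=\G$ and $N_1Q\cap N_2Q=Q$, Lemma \ref{calculus}(2) shows that this set is
$(\G\times Q)$-tight. By the flip and the same lemma, it is $(Q\times Q)$-tight.
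\end{proof}

\begin{theorem}\label{height}
We have $\inf_{g\in Q}h_\La(u_g)>0$.
\end{theorem}

\begin{proof}
Suppose that $h_\La(u_{g_n})\to0$ for a sequence of distinct $g_n\in Q$. The unitaries
$x_n=\De(u_{g_n})$ are $(Q\times Q)$-tight by Theorem \ref{acting}, and $h_{\G\times\G}(x_n)\to0$
by \eqref{heights}. Take $1\neq m\in N_{j(1)}$ and put
\[
y_n=x_n\De(u_m)x_n^*=\De(u_{g_nmg_n^{-1}}).
\]
By Theorem \ref{core}, $(y_n)$ is $(N_1\times N_1)$-tight and escapes both $\G\times Q$ and
$Q\times\G$. By Lemma \ref{calculus}(3), it is uniformly approximated by finite sums of sequences
$t_n=u_ab_nu_cb_n'u_d$, where $b_n,b_n'\in\El(Q\times Q)$ are norm bounded and
$h_{\G\times\G}(b_n)\to0$. We show that $\langle t_n,y_n\rangle\to0$ for each such sequence. This
contradicts $\|y_n\|_2=1$.

If $c\in\G\times Q$, then every $t_n$ is supported on $a(\G\times Q)d$, and \eqref{orth} applies.
The case $c\in Q\times\G$ is symmetric.

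Otherwise neither coordinate of $c$ is in $Q$. By malnormality, the map $(s,s')\mapsto ascs'd$ is
then injective on $(Q\times Q)^2$, so the coefficient of $t_n$ at $ascs'd$ is $b_n(s)b_n'(s')$. Let
$E$ be a coset of the normal subgroup $N_1\times N_1$. As this subgroup meets $Q\times Q$
trivially, for each $s'$ there is at most one $s$ with $ascs'd\in E$. Therefore
\[
\|P_Et_n\|_2\leq h_{\G\times\G}(b_n)\,\|b_n'\|_2\to0 .
\]
So $(t_n)$ escapes $N_1\times N_1$, and \eqref{orth} applies again.
\end{proof}

\subsection{Proof of Theorem A}

Identify $\El(\G)$ with $\El(\La)$ through $\Theta$, as in Notation \ref{setting}.

\subsubsection*{Recovering the Acting Group}

The group $\cG=\{u_g\mid g\in Q\}$ satisfies condition (i) of Theorem B by Theorem \ref{height}.
To check (ii), let $x\in\M$ have a precompact orbit. The elements $u_gxu_g^*$ then have uniformly
small tails in $\ell^2\G$. Since $(u_gxu_g^*)(g\gamma g^{-1})=x(\gamma)$, \eqref{icc} forces
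$x(\gamma)=0$ for all $\gamma\neq1$.

Theorem B now provides a unitary $w$ and maps $\eta:Q\to\mathbb T$, $\delta:Q\to\La$ with
$w^*u_gw=\eta(g)v_{\delta(g)}$. As the $v_\lambda$ are linearly independent, $\eta$ and $\delta$ are
homomorphisms, and $\delta$ is injective because $u_g$ is not a scalar for $g\neq1$. Put
$H=\delta(Q)$. Replacing $\Theta$ by $\operatorname{Ad}(w^*)\circ\Theta$, we may assume that
\[
u_g=\eta(g)v_{\delta(g)},\quad\text{and hence}\quad\De(u_g)=\overline{\eta(g)}\,u_g\otimes u_g,
\quad\text{for all }g\in Q .
\]
Theorem \ref{core} holds for every identification of $\El(\G)$ with $\El(\La)$, so it holds for the
new one.

\subsubsection*{Recovering the Two Normal Subgroups}

Fix $i$, let $j=j(i)$, and let $x\in(\A_j)_1$. Let $E\neq N_i$ be a coset of $N_i$ in $\G$. For all
$g\in Q$ we have $u_gxu_g^*\in(\A_j)_1$ and
\[
\|P_{\G\times E}\De(x)\|_2=\|P_{\G\times gEg^{-1}}\De(u_gxu_g^*)\|_2 .
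\]
By \eqref{icc} there are infinitely many cosets $gEg^{-1}$. Since $\De((\A_j)_1)$ is
$(\G\times N_i)$-tight, the right hand side can be made arbitrarily small, so the left hand side
vanishes. By \eqref{leg}, this means that $v_\lambda\in\A_i$ whenever $\tau(xv_\lambda^*)\neq0$. In
terms of the subgroup $K_i=\{\lambda\in\La\mid v_\lambda\in\A_i\}$, we have shown that
\[
\A_j\subseteq\El(K_i)\subseteq\A_i .
\]
It follows that $j=i$ and $\A_i=\El(K_i)$.

The algebras $\A_1$ and $\A_2$ commute, intersect in the scalars and are normalized by the
unitaries $v_{\delta(g)}$. So $K_1$ and $K_2$ commute, intersect trivially and are normalized by
$H$. Further, $K_1K_2\cap H=1$ because $\El(N_1\times N_2)\cap\El(Q)=\mathbb C1$, and $K_1K_2H=\La$
because $\A_1$, $\A_2$ and $\El(Q)$ generate $\M$. Thus $\La=(K_1\times K_2)\rtimes H$, with $H$
acting diagonally by conjugation. In terms of the original $\Theta$, the required formula holds with
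$\Theta_i$ the restriction of $\operatorname{Ad}(w^*)\circ\Theta$ to $\El(N_i)$. \qed

\medskip
\noindent\textbf{Remarks.} 1) The proof applies to any two semidirect products $N_i\rtimes Q$
satisfying (R), whether or not they come from \cite{BO08}.

\smallskip
2) Residual finiteness of $Q$ enters only through the Dehn filling in Proposition \ref{location}.
Recent relative solidity results for relatively hyperbolic groups \cite{AACK25,CTY26} are close in
spirit to that proposition; we have not used them.

{\small
\begin{thebibliography}{CDHK20}

\bibitem[AACK25]{AACK25} J. F. Ariza Mejia, D. N. Amaraweera, I. Chifan, K. Khan, \emph{Relative
solidity results and their applications to computations of some II$_1$ factor invariants},
arXiv:2509.19481.

\bibitem[BO08]{BO08} I. Belegradek, D. Osin, \emph{Rips construction and Kazhdan property (T)},
Groups Geom. Dyn. 2 (2008).

\bibitem[CDHK20]{CDHK20} I. Chifan, S. Das, C. Houdayer, K. Khan, \emph{Examples of property (T)
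II$_1$ factors with trivial fundamental group}, arXiv:2003.08857.

\bibitem[CDK19]{CDK19} I. Chifan, S. Das, K. Khan, \emph{Some applications of group theoretic Rips
constructions to the classification of von Neumann algebras}, arXiv:1911.11729.

\bibitem[CdSS16]{CdSS16} I. Chifan, R. de Santiago, T. Sinclair, \emph{W$^*$-rigidity for the von
Neumann algebras of products of hyperbolic groups}, Geom. Funct. Anal. 26 (2016).

\bibitem[CI18]{CI18} I. Chifan, A. Ioana, \emph{Amalgamated free product rigidity for group von
Neumann algebras}, Adv. Math. 329 (2018).

\bibitem[CIK15]{CIK15} I. Chifan, A. Ioana, Y. Kida, \emph{W$^*$-superrigidity for arbitrary
actions of central quotients of braid groups}, Math. Ann. 361 (2015).

\bibitem[CIOS23]{CIOS23} I. Chifan, A. Ioana, D. Osin, B. Sun, \emph{Wreath-like products of groups
and their von Neumann algebras I: W$^*$-superrigidity}, Ann. of Math. 198 (2023).

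\bibitem[CTY26]{CTY26} I. Chifan, K. Toyosawa, Z. Yang, \emph{Relative biexactness for relative
hyperbolic groups and some applications}, arXiv:2608.23991.

\bibitem[CU20]{CU20} I. Chifan, B. Udrea, \emph{Some rigidity results for II$_1$ factors arising
from wreath products of property (T) groups}, J. Funct. Anal. 278 (2020).

\bibitem[Co76]{Co76} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104
(1976).

\bibitem[CJ85]{CJ85} A. Connes, V. Jones, \emph{Property T for von Neumann algebras}, Bull. London
Math. Soc. 17 (1985).

\bibitem[DGO17]{DGO17} F. Dahmani, V. Guirardel, D. Osin, \emph{Hyperbolically embedded subgroups
and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).

\bibitem[DK22]{DK22} S. Das, K. Khan, \emph{Semidirect product rigidity of group von Neumann
algebras arising from class $\mathscr S$, inductive limits and fundamental group},
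arXiv:2202.04280.

\bibitem[DV24]{DV24} M. Donvil, S. Vaes, \emph{W$^*$-superrigidity for cocycle twisted group von
Neumann algebras}, arXiv:2401.06053.

\bibitem[DHI19]{DHI19} D. Drimbe, D. Hoff, A. Ioana, \emph{Prime II$_1$ factors arising from
irreducible lattices in products of rank one simple Lie groups}, J. Reine Angew. Math. 757 (2019).

\bibitem[Io11]{Io11} A. Ioana, \emph{W$^*$-superrigidity for Bernoulli actions of property (T)
groups}, J. Amer. Math. Soc. 24 (2011).

\bibitem[Io12]{Io12} A. Ioana, \emph{Uniqueness of the group measure space decomposition for Popa's
$\mathcal{HT}$ factors}, Geom. Funct. Anal. 22 (2012).

\bibitem[IPP08]{IPP08} A. Ioana, J. Peterson, S. Popa, \emph{Amalgamated free products of weakly
rigid factors and calculation of their symmetry groups}, Acta Math. 200 (2008).

\bibitem[IPV13]{IPV13} A. Ioana, S. Popa, S. Vaes, \emph{A class of superrigid group von Neumann
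algebras}, Ann. of Math. 178 (2013).

\bibitem[KV17]{KV17} A. S. Krogager, S. Vaes, \emph{A class of II$_1$ factors with exactly two
group measure space decompositions}, J. Math. Pures Appl. 108 (2017); arXiv:1512.06677.

\bibitem[Li84]{Li84} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of
variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1
(1984).

\bibitem[MV16]{MV16} C. Mukherjee, S. R. S. Varadhan, \emph{Brownian occupation measures,
compactness and large deviations}, Ann. Probab. 44 (2016).

\bibitem[Os07]{Os07} D. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent.
Math. 167 (2007).

\bibitem[OP10]{OP10} N. Ozawa, S. Popa, \emph{On a class of II$_1$ factors with at most one Cartan
subalgebra}, Ann. of Math. 172 (2010).

\bibitem[Po06a]{Po06a} S. Popa, \emph{On a class of type II$_1$ factors with Betti numbers
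invariants}, Ann. of Math. 163 (2006).

\bibitem[Po06b]{Po06b} S. Popa, \emph{Strong rigidity of II$_1$ factors arising from malleable
actions of $w$-rigid groups, I}, Invent. Math. 165 (2006).

\bibitem[PV10]{PV10} S. Popa, S. Vaes, \emph{Group measure space decomposition of II$_1$ factors
and W$^*$-superrigidity}, Invent. Math. 182 (2010).

\bibitem[PV14]{PV14} S. Popa, S. Vaes, \emph{Unique Cartan decomposition for II$_1$ factors arising
from arbitrary actions of hyperbolic groups}, J. Reine Angew. Math. 694 (2014).

\bibitem[Va08]{Va08} S. Vaes, \emph{Explicit computations of all finite index bimodules for a
family of II$_1$ factors}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem[Va13]{Va13} S. Vaes, \emph{One-cohomology and the uniqueness of the group measure space
decomposition of a II$_1$ factor}, Math. Ann. 355 (2013); arXiv:1012.5377.

\bibitem[Zh26]{Zh26} S. Zhou, \emph{ICC property (T) groups without W$^*$-superrigidity},
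arXiv:2608.02327.

\end{thebibliography}
}

\end{document}
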